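\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}{\nabla_{\Gamma}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lt}{L^2_{\mathrm{tan}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Hadamard Formula for Neumann Eigenvalues in Lipschitz Domains: Optimal Remainder and a Criterion for Validity}
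\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the eigenvalues of the Neumann Laplacian when the boundary of an arbitrary bounded Lipschitz domain is displaced by a function $h$ with $|h|\le d$. If $|\nabla h|\le L$, then Hadamard's formula holds with remainder $O(d(d+L))$. In particular, the remainder $O(d^{1+\alpha})$ obtained by Kozlov and Thim for $C^{1,\alpha}$ domains is valid in every Lipschitz domain, and we show that it is sharp in each of them. In $C^{1,\alpha}$ domains we bound the remainder from both sides by the squared $H^{1/2}$ norm of $h$, up to a lower order term. Finally, assuming only that the perturbed set is open, we give a necessary and sufficient condition on the level sets of $h$ for the formula to hold with remainder $o(d)$.
\end{abstract}

\section{Introduction}
This article determines the range of validity of Hadamard's formula for the Neumann Laplacian and the size of its remainder. When the boundary of a smooth domain is moved outwards by $\eps h$, with $h$ smooth, a simple eigenvalue $\Lambda$ with normalized eigenfunction $\vp$ changes by
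\[
\eps\int_{\partial\Om}h\,(|\nabla\vp|^2-\Lambda\vp^2)\,dS+o(\eps);
\]
see, e.g., Henrot~\cite{He}. The situation is more delicate if the displacement is only known to be bounded by a small number $d$. The eigenvalues then move by $O(d)$ under weak assumptions, see Burenkov and Davies~\cite{BD} and Burenkov and Lamberti~\cite{BL}, but the formula may fail.

Kozlov and Thim~\cite[Theorem~1.1]{KT} proved the formula with remainder $O(d^{1+\alpha})$ when the reference domain is $C^{1,\alpha}$, $0<\alpha<1$, and the displacement satisfies $|\nabla h|\le Cd^\alpha$. They also gave a periodic example where it fails for $\alpha=0$. Thim~\cite{Th} obtained the remainder $o(d)$ when $\nabla h\to0$ uniformly, for $C^{1,\alpha}$ domains and, with a volume integral as main term, for $C^1$ domains. The Dirichlet problem is treated in~\cite{KT2}.

Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Ga$, outward normal $\nu$ and tangential gradient $\nG$. Normal coordinates are not available, so we fix a field $e\in C_c^\infty(\R^n;\R^n)$ with $\theta=e\cdot\nu\ge c>0$ a.e.\ on $\Ga$, and denote its flow by $\Phi_t$. The points $\Phi_t(x)$, $x\in\Ga$, $|t|<t_0$, fill a neighborhood of $\Ga$. For a function $h$ on $\Ga$ with $|h|\le d$, the perturbed domain $\Om_h$ is given by $t<h(x)$ in this neighborhood and coincides with $\Om$ elsewhere. It is open precisely when $h$ is lower semicontinuous, which we always assume. We compare the weak formulations of
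\begin{equation}\label{eq:prob}
-\Delta u=\Lambda u\ \text{ in }D,\qquad \partial_\nu u=0\ \text{ on }\partial D,
\end{equation}
for $D=\Om$ and $D=\Om_h$.

Let $0=\Lambda_1<\Lambda_2<\cdots$ be the distinct eigenvalues in $\Om$, with eigenspaces $X_m\subset L^2(\Om)$ of dimension $J_m$. For small $d$, the problem in $\Om_h$ has exactly $J_m$ eigenvalues $\Lambda_{m,1}(\Om_h)\le\dots\le\Lambda_{m,J_m}(\Om_h)$ near $\Lambda_m$. Let $\kappa_{m,1}\le\dots\le\kappa_{m,J_m}$ be the eigenvalues of the Hadamard form
\begin{equation}\label{eq:b}
b_h(\vp,\psi)=\int_\Ga\theta h\,(\nabla\vp\cdot\nabla\psi-\Lambda_m\vp\psi)\,dS,\qquad\vp,\psi\in X_m .
\end{equation}
Here $\theta h$ is the normal component of the displacement, and $\nabla\vp\in L^2(\Ga)$ by Lemma~\ref{l:reg}. We study the remainder $R_{m,k}$ defined by
\[
\Lambda_{m,k}(\Om_h)-\Lambda_m=\kappa_{m,k}+R_{m,k},\qquad k=1,\dots,J_m .
\]

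\begin{theorem}\label{t:1}
Suppose that $\Om$ is a bounded Lipschitz domain and that $m$ is fixed. There exist $d_0,C>0$, depending only on $\Om$, $e$ and $m$, such that
\[
|R_{m,k}|\le C\,d\,(d+L),\qquad k=1,\dots,J_m,
\]
for every Lipschitz function $h$ with $|h|\le d\le d_0$ and $|\nG h|\le L$.
\end{theorem}

With $L=Cd^\alpha$ this gives the theorem of Kozlov and Thim without the $C^{1,\alpha}$ hypothesis, and it includes the endpoint $\alpha=1$; see Remark~\ref{r:KT}. With $L=o(1)$ it extends Thim's boundary formula to Lipschitz domains. In Section~\ref{s:sharp} we prove that for $0\le\alpha<1$ the order $d^{1+\alpha}$ is attained in \emph{every} Lipschitz domain, already at the first positive eigenvalue.

The next theorem gives the size of the remainder for an individual perturbation. We write $\|h\|_{1/2}$ for the norm in $H^{1/2}(\Ga)$, and suppress the index when dealing with sequences.

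\begin{theorem}\label{t:2}
Fix $M>0$ and consider Lipschitz functions $h$ with $|h|\le d$ and $|\nG h|\le L\le M$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\Om$ is Lipschitz. Along any sequence with $d/L\to0$, we have $R_{m,k}=o(dL)$ for all $m$ and $k$ if and only if $\|h\|_{1/2}^2=o(dL)$.
\item[\rm(ii)] Suppose that $\Om$ is $C^{1,\alpha}$, $0<\alpha<1$. There is $m_0=m_0(\Om)$ such that for each $m_1\ge m_0$ and all $d\le d_0$,
\begin{equation}\label{eq:two}
c\|h\|_{1/2}^2-C\|h\|_{L^2(\Ga)}^2\le-\sum R_{m,k}\le\sum|R_{m,k}|\le C\|h\|_{1/2}^2 .
\end{equation}
The sums run over $m\le m_1$ and all $k$, and $c,C,d_0>0$ depend only on $\Om$, $e$, $M$ and $m_1$.
\end{enumerate}
\end{theorem}

Taking $L=M$ in (i), we see that for uniformly Lipschitz perturbations Hadamard's formula holds with remainder $o(d)$ exactly when $\|h\|_{1/2}^2=o(d)$.

We then drop all regularity of $h$, so that $\Om_h$ may have cusps and slits. For an open set $U\subset\Ga$, put
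\[
\|w\|_{d,U}^2=\int_U(|\nG w|^2+d^{-2}w^2)\,dS,\qquad
P_d(U)=\sup_{\|w\|_{d,U}\le1}\Bigl|\int_U\nG w\,dS\Bigr|^2,
\]
where $w\in H^1(U)$. The quantity $P_d(U)/d$ plays the role of a perimeter of $U$ measured at scale $d$.

\begin{theorem}\label{t:3}
Suppose that $\Om$ is a bounded Lipschitz domain, and consider any sequence of lower semicontinuous functions $h$ with $|h|\le d\to0$. Then $-Cd\le R_{m,k}\le o(d)$ for each $m$ and $k$. Moreover, $R_{m,k}=o(d)$ for all $m$ and $k$ if and only if
\begin{equation}\label{eq:crit}
\int_{-d}^{d}P_d(\{h>s\})\,ds=o(d).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:4}
We have $R_{m,k}=o(d)$ for all $m$ and $k$ if there are continuous functions $g\in W^{1,1}(\Ga)$ such that
\begin{equation}\label{eq:suff}
g\le h,\qquad\|h-g\|_{L^1(\Ga)}=o(d),\qquad\|\nG g\|_{L^1(\Ga)}\to0 .
\end{equation}
If $n=2$, this condition is also necessary.
\end{corollary}

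Thus, for continuous $h\in W^{1,1}(\Ga)$, convergence of $\nG h$ to zero in $L^1$ can replace the uniform convergence in~\cite{Th}. The formula also holds for $h=d\,h_0$ with any fixed lower semicontinuous profile $|h_0|\le1$, since $h_0$ is an increasing limit of Lipschitz functions.

Several ingredients of the proofs are known. The corrector in Section~\ref{s:abs} is of the kind used in~\cite{KT}, by Felli, Liverani and Ognibene~\cite{FLO}, and in the general framework of Bisterzo et al.~\cite{BORS}. Transplantation by Lipschitz maps is studied by Lamberti and Lanza de Cristoforis~\cite{LL}. Our map, which smooths $h$ at the scale of the distance to $\Ga$, is modelled on the change of variables of Ne\v{c}as, Dahlberg, Kenig and Stein; see~\cite{Da}. For the role of $H^{1/2}$ in second shape derivatives, we refer to Dambrine and Lamboley~\cite{DL} and Lamboley, Novruzi and Pierre~\cite{LNP}.

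\section{Abstract Setting}\label{s:abs}
Let $\mathcal L\ge1$ be a self-adjoint operator in a real Hilbert space, with closed form $a$ and min-max values $\mu_1\le\mu_2\le\cdots$. We write $a[u]=a(u,u)$, and similarly for other forms. Suppose that $\lambda\ge1$, $\delta>0$ and
\begin{equation}\label{eq:gap}
\mu_N\le\lambda-\delta,\qquad\mu_{N+J+1}\ge\lambda+\delta,
\end{equation}
where the first condition is void if $N=0$. Put $q=a-\lambda(\cdot,\cdot)$. Let $\vp\mapsto u_\vp$ be a linear map from a $J$-dimensional Euclidean space $X$ into the form domain. Define the corrector $w_\vp$ and the form $Q$ by
\[
a(w_\vp,v)=q(u_\vp,v)\ \text{ for all }v,\qquad Q[\vp]=q[u_\vp]-a[w_\vp],
\]
and put $\eta=\sup_{|\vp|=1}\bigl|\|u_\vp\|^2-1\bigr|$ and $\beta=\sup_{|\vp|=1}\|w_\vp\|$.

\begin{lemma}\label{l:abs}
Let $\tau_1\le\dots\le\tau_J$ be the eigenvalues of $Q$. There are $c,C>0$, depending only on $\lambda$ and $\delta$, such that if $\eta+\beta\le c$, then
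\begin{equation}\label{eq:abs}
|\mu_{N+k}-\lambda-\tau_k|\le C\bigl(\beta^2+(\eta+\beta)|\tau_k|\bigr),\qquad k=1,\dots,J.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\vp|=1$ and $z=u_\vp-w_\vp$. Then $q(z,v)=\lambda(w_\vp,v)$ for all $v$, so $(\mathcal L-\lambda)z=\lambda w_\vp$. Also, $q[z]=Q[\vp]-\lambda\|w_\vp\|^2$. The spectral projector $P$ of $(\lambda-\delta,\lambda+\delta)$ has rank at most $J$ by~\eqref{eq:gap}. The spectral theorem gives $\|z-Pz\|\le\lambda\beta/\delta$ and $|q[z-Pz]|\le\lambda^2\beta^2/\delta$. Hence
\[
\|Pz\|^2=1+O(\eta+\beta),\qquad q[Pz]=Q[\vp]+O(\beta^2).
\]
Thus $\vp\mapsto Pz$ is a bijection onto the range of $P$, and the min-max principle in this range proves~\eqref{eq:abs}.
\end{proof}

We apply the lemma to the Neumann operator $1-\Delta$ in $L^2(\Om_h)$, with $\lambda=1+\Lambda_m$ and $X=X_m$. Suppose that, along a sequence, $Q=b_h-E+o(s)$ with a form $E\ge0$, and that the right-hand side of~\eqref{eq:abs} is $o(s)$. Comparing eigenvalues and taking traces, we get
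\begin{equation}\label{eq:trace}
R_{m,k}\le o(s),\qquad\sum_kR_{m,k}=-\tr E+o(s).
\end{equation}
In particular, $R_{m,k}=o(s)$ for all $k$ if and only if $E[\vp]=o(s)$ for all $\vp\in X_m$.

\section{Lipschitz Domains}

\subsection{Coordinates and Averages}
A field $e$ as above is obtained from the graph directions by a partition of unity; compare with~\cite{HMT}. Locally, $\Om=\{F<0\}$ with $F=y_n-f(y')$ Lipschitz and $e\cdot\nabla F\ge c/2$ a.e. Thus $F$ increases along flow lines at a rate bounded above and below. It follows that, for small $t_0$, the map $(x,t)\mapsto\Phi_t(x)$ is bi-Lipschitz on $\Ga\times(-t_0,t_0)$, that $\dist(\Phi_t(x),\Ga)$ is comparable to $|t|$, and that $\Om$ corresponds to $t<0$. For small constants $s$ we have $\Om_s=\Phi_s(\Om)$. Since $e\circ\Phi_t=D\Phi_t\,e$, the volume element is
\begin{equation}\label{eq:vol}
\theta\det D\Phi_t\,dS\,dt=\theta\,(1+O(t))\,dS\,dt .
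\end{equation}

\begin{remark}\label{r:KT}
In~\cite[Section~6.1]{KT}, $\Ga$ is $C^{1,\alpha}$ and the two boundaries are local graphs whose gradients differ by $O(d^\alpha)$. Their normals at points a distance $O(d)$ apart then differ by $O(d^\alpha)$. Hence the perturbed domain is $\Om_h$ with $|h|\le Cd$ and $|\nG h|\le Cd^\alpha$, and the signed distance used in~\cite{KT} equals $\theta h+O(d^{1+\alpha})$. So Theorem~\ref{t:1} contains \cite[Theorem~1.1]{KT}.
\end{remark}

For $x\in\Ga$ and $0<r\le t_0$, let $\Ga(x,r)=\{z\in\Ga:|z-x|\le r\}$ and define
\[
A_rf(x)=\frac{\int_\Ga(r-|x-z|)_+f(z)\,dS(z)}{\int_\Ga(r-|x-z|)_+\,dS(z)},\qquad
\omega_f(x,r)^2=\fint_{\Ga(x,r)}\fint_{\Ga(x,r)}|f(z)-f(z')|^2 .
\]
The denominator is comparable to $r^n$, the kernel is $1$-Lipschitz in $x$ and $r$, and $A_r$ preserves constants. Therefore $A_r$ is uniformly bounded in $L^2(\Ga)$, and
\begin{equation}\label{eq:av}
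|\nG A_rf|+|\partial_rA_rf|\le Cr^{-1}\omega_f(\cdot,r).
\end{equation}
Both $\|\omega_f(\cdot,r)\|_{L^2}^2$ and $\|f-A_rf\|_{L^2}^2$ are at most $Cr^{1-n}\iint_{|z-z'|\le2r}|f(z)-f(z')|^2$. Since $\|f\|_{1/2}^2=\|f\|^2_{L^2}+\iint|f(z)-f(z')|^2|z-z'|^{-n}$, this gives
\begin{equation}\label{eq:av2}
r\|\nG A_rf\|_{L^2}^2+r^{-1}\|f-A_rf\|_{L^2}^2+\int_0^{t_0}\|\omega_f(\cdot,s)\|_{L^2}^2\frac{ds}{s^2}\le C\|f\|_{1/2}^2 .
\end{equation}

\subsection{Boundary Values of the Gradient}
We use the solvability of the $L^2$ Neumann problem, due to Jerison and Kenig~\cite{JK}; see also Verchota~\cite{Ve} and, for arbitrary topology, Mitrea and Taylor~\cite{MT}. It states the following. If $u\in H^1(\Om)$ is harmonic with weak Neumann data $g\in L^2(\Ga)$, then the nontangential maximal function of $\nabla u$ has $L^2(\Ga)$ norm at most $C\|g\|_{L^2(\Ga)}$, and $\nabla u$ has nontangential limits a.e., with $\nu\cdot\nabla u=g$.

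Put $f^*(x)=\sup_{-t_0<t<0}|f(\Phi_t(x))|$, and let $\mathcal D$ be the domain of the Neumann Laplacian in $L^2(\Om)$.

\begin{lemma}\label{l:reg}
If $u\in\mathcal D$, then $\|u^*+(\nabla u)^*\|_{L^2(\Ga)}\le C\|(1-\Delta)u\|_{L^2(\Om)}$, $u|_\Ga\in H^1(\Ga)$, and $\nabla u(\Phi_t(x))\to\nG u(x)$ for a.e.\ $x$ as $t\uparrow0$. Moreover, for every Lipschitz field $V$,
\begin{equation}\label{eq:rel}
\int_\Ga V\cdot\nu\,|\nabla u|^2dS=\int_\Om\bigl(\dv V|\nabla u|^2-2DV\nabla u\cdot\nabla u-2\Delta u\,V\cdot\nabla u\bigr)dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$, where $u_0\in H^2(\Om)$ is the Newtonian potential of $\Delta u$. A function $f\in H^1(\Om)$ is absolutely continuous on almost every flow line, and $\|f^*\|_{L^2(\Ga)}\le C\|f\|_{H^1(\Om)}$. This applies to $u$ and $\nabla u_0$. The result just quoted applies to $u_1$, with $g=-\partial_\nu u_0$. We obtain the estimate and a limit $\nabla u$ with $\nu\cdot\nabla u=0$. By dominated convergence, $u\circ\Phi_t$ converges in $H^1(\Ga)$, so the limit is $\nG u$. For~\eqref{eq:rel}, integrate $\dv(|\nabla u|^2V-2(V\cdot\nabla u)\nabla u)$ over $\Om_t$ and let $t\uparrow0$.
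\end{proof}

If $\vp\in X_m$ and $V=he$ on $\Ga$, an integration by parts in the last term of~\eqref{eq:rel} yields
\begin{equation}\label{eq:bvol}
b_h[\vp]=\int_\Om\bigl(\dv V\,(|\nabla\vp|^2-\Lambda_m\vp^2)-2DV\nabla\vp\cdot\nabla\vp\bigr)dx .
\end{equation}

The necessity parts of our theorems rest on the fact that the gradients of the eigenfunctions detect every tangential direction. Let $\Lt\subset L^2(\Ga;\R^n)$ be the space of tangential fields. By a \emph{module} we mean a closed subspace of $L^2(\Ga;\R^n)$ that is invariant under multiplication by smooth functions. By bounded a.e.\ approximation, it is then invariant under $L^\infty(\Ga)$. A module that contains $\nG x_1,\dots,\nG x_n$ contains $\Lt$, since $\xi=\sum\xi_i\nG x_i$ for tangential $\xi$.

\begin{lemma}\label{l:span}
{\rm(i)} A module that contains $\nabla\vp|_\Ga$ for every eigenfunction $\vp$ contains $\Lt$.

{\rm(ii)} If $\Om$ is $C^{1,\alpha}$, the eigenfunctions belong to $C^1(\overline\Om)$, and there is $m_0$ such that the vectors $\nabla\vp(x)$, $\vp\in X_1+\dots+X_{m_0}$, span the tangent space at every $x\in\Ga$.
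\end{lemma}

\begin{proof}
(i) By Lemma~\ref{l:reg} and eigenfunction expansion, the module contains $\nG u$ for every $u\in\mathcal D$. For $0<\eps<1$, let $u\in\mathcal D$ solve $u-\eps^2\Delta u=x_i$. Put $w=u-x_i$ and $I=\|\nabla w\|_{L^2(\Om)}^2+\eps^{-2}\|w\|_{L^2(\Om)}^2$. Testing with $w$ and using the trace inequality, we get
\[
I=-\int_\Ga w\,\nu_i\,dS\le C\bigl(\|w\|_{L^2(\Om)}\|w\|_{H^1(\Om)}\bigr)^{1/2}\le C(\eps I)^{1/2}.
\]
So $I\le C\eps$, and $u\to x_i$ in $H^1(\Om)$ as $\eps\to0$. Furthermore,
\[
\Bigl|\int_\Om\Delta u\;e\cdot\nabla u\Bigr|=\Bigl|-\int_\Om\nabla u\cdot\nabla(e\cdot\nabla x_i)+\eps^{-2}\int_\Om w\,e\cdot\nabla w\Bigr|\le C+C\eps^{-1}I\le C .
\]
By~\eqref{eq:rel} with $V=e$, the fields $\nG u$ are bounded in $L^2(\Ga)$. Hence they converge weakly to $\nG x_i$, which therefore belongs to the module.

(ii) We use two standard facts. First, weak solutions satisfy the Schauder estimate
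\[
\|u\|_{C^1(\overline\Om)}\le C\bigl(\|(1-\Delta)u\|_{L^{2n}(\Om)}+\|\partial_\nu u\|_{C^{0,\alpha/2}(\Ga)}\bigr);
\]
see~\cite[Chapter~5]{Li}. Second, the Neumann heat semigroup is strongly continuous in $L^{2n}$ and maps $L^2$ boundedly into $L^\infty$; see~\cite{Dav}. So the eigenfunctions are bounded and span a dense subspace of $L^{2n}(\Om)$.

Suppose that $\tau$ is a unit tangent vector at $0\in\Ga$ and that $\tau\cdot\nabla\vp(0)=0$ for all eigenfunctions. Then $\tau\cdot\nabla u(0)=0$ whenever $u\in\mathcal D$ and $(1-\Delta)u\in L^{2n}$. Let $f_r(y)=(\tau\cdot y)\chi(|y|^2/r^2)$, where $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. Then
\[
\partial_\nu f_r=(\tau\cdot\nu)\chi+2r^{-2}(\tau\cdot y)(y\cdot\nu)\chi' .
\]
On $\Ga(0,r)$, the functions $\tau\cdot\nu$ and $r^{-1}y\cdot\nu$ are $O(r^\alpha)$ and have bounded $C^{0,\alpha}$ seminorms. The same follows for $\partial_\nu f_r$, so $\partial_\nu f_r\to0$ in $C^{0,\alpha/2}(\Ga)$ as $r\to0$. If $(1-\Delta)w_r=0$ and $\partial_\nu w_r=\partial_\nu f_r$, then $u=f_r-w_r$ satisfies $\tau\cdot\nabla u(0)\to1$, a contradiction. Compactness of the unit tangent bundle now gives $m_0$.
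\end{proof}

\subsection{Convergence of the Eigenvalues}\label{s:conv}
Let $|h|\le d$ and $U_s=\{x\in\Ga:h(x)>s\}$. For $v\in H^1(\Om_h)$, put $v_s=v\circ\Phi_s$. Then $v_s\in H^1(U_s)$ for a.e.\ $s$, and $v_{-d}$ is defined on all of $\Ga$ as the trace of $v\circ\Phi_{-d}\in H^1(\Om)$. If $\|v\|_{H^1(\Om_h)}\le1$, the trace theorem and integration along flow lines give, for a.e.\ $|s|<d$,
\begin{equation}\label{eq:layer}
\|v_{-d}\|_{1/2}\le C,\qquad\|v_s-v_{-d}\|_{L^2(U_s)}^2\le Cd,\qquad\int_{\Om_h\setminus\Om_{-d}}v^2\,dx\le Cd .
\end{equation}
Consider a sequence with $d\to0$ and functions $v$ bounded in $H^1(\Om_h)$. Along a subsequence, $v\circ\Phi_{-d}$ converges weakly in $H^1(\Om)$ and strongly in $L^2(\Om)$ to a function which we call the limit of $v$. By~\eqref{eq:layer}, inner products in $L^2(\Om_h)$ converge to those of the limits. The $H^1$ norm is lower semicontinuous, and $H^1$ inner products with a fixed $f\in C_c^\infty(\R^n)$ converge.

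Applied to orthonormal bases of almost optimal subspaces, this shows that the lower limit of each min-max value in $\Om_h$ is at least the corresponding value in $\Om$. The opposite inequality follows by testing with fixed $H^1(\R^n)$ extensions of the eigenfunctions. Hence~\eqref{eq:gap} holds with $N=J_1+\dots+J_{m-1}$, $J=J_m$ and a fixed $\delta$, for all $h$ with $|h|\le d_0$.

\section{Proof of Theorem~\ref{t:1}}\label{s:one}
Suppose that $|h|\le d$ and $|\nG h|\le L\le M$. Constants may depend on $M$, and $\|\cdot\|$ denotes the norm in $L^2(\Om)$. Choose a smooth function $0\le\chi\le1$ with $\chi(0)=1$ and $\chi(t)=0$ for $t\le-t_0/2$. Extend $h$ to $\Om$ by
\[
\hh(\Phi_t(x))=\chi(t)A_{\gamma|t|}h(x),\qquad-t_0<t<0,
\]
and by zero elsewhere. By~\eqref{eq:av}, $|e\cdot\nabla\hh|=|\partial_t\hh|\le C(d+\gamma M)$, with $C$ independent of $\gamma$. We fix $\gamma\in(0,1]$ and $d_0$ so that this is at most $1/2$. Put
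\[
p=\nabla\hh,\qquad G=|\hh|+|p|,\qquad V=\hh e .
\]
Since $\omega_h(x,r)\le C\min\{Lr,d\}$, we have $G\le C(d+\min\{L,d/|t|\})$. Together with~\eqref{eq:av2}, this gives
\begin{equation}\label{eq:G}
\int_{-t_0}^0\|G\circ\Phi_t\|_{L^\infty(\Ga)}^2\,dt\le Cd(d+L),\qquad\|G\|\le C\|h\|_{1/2},\qquad\|\hh\|\le C\|h\|_{L^2(\Ga)} .
\end{equation}

In the coordinates $(x,t)$, the map $T(y)=\Phi_{\hh(y)}(y)$ reads $(x,t)\mapsto(x,t+\hh)$. It is therefore uniformly bi-Lipschitz from $\Om$ onto $\Om_h$. We identify functions on $\Om_h$ with their compositions with $T$. The measure becomes $\cJ\,dx$, and
\[
a(u,v)=\int_\Om(\cA\nabla u\cdot\nabla v+\cJ uv)\,dx,\qquad\cJ=\det DT,\qquad\cA=\cJ\,DT^{-1}DT^{-\top}.
\]
Now $DT=D\Phi_s|_{s=\hh}\,(I+e\otimes p)$, where $(e\otimes p)\xi=(p\cdot\xi)e$, and $D\Phi_s=I+sDe+O(s^2)$. The factor $I+e\otimes p$ alone produces the matrix
\[
\cA_0=(1+e\cdot p)I-e\otimes p-p\otimes e+\frac{|p|^2}{1+e\cdot p}\,e\otimes e .
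\]
Since $p$ is bounded, we obtain
\begin{equation}\label{eq:A}
\cA=\cA_0+\hh\,(\dv e\,I-De-De^\top)+O(|\hh|G),\qquad\cJ=1+\dv V+O(|\hh|G).
\end{equation}

Take $u_\vp=\vp$ for $\vp\in X_m$. Let $W=\sum_i(|\vp_i|+|\nabla\vp_i|)$ for an orthonormal basis of $X_m$, and put $\rho=\|GW\|$. For normalized $\vp$, equations~\eqref{eq:bvol} and~\eqref{eq:A} imply that
\begin{equation}\label{eq:q}
q[u_\vp]=b_h[\vp]+\int_\Om\frac{|p|^2(e\cdot\nabla\vp)^2}{1+e\cdot p}\,dx+O(\rho\,\|\hh W\|).
\end{equation}
The equation for $\vp$ gives
\begin{equation}\label{eq:w}
a(w_\vp,v)=q(u_\vp,v)=\int_\Om\bigl((\cA-I)\nabla\vp\cdot\nabla v-\Lambda_m(\cJ-1)\vp v\bigr)dx .
\end{equation}
As $|\cA-I|+|\cJ-1|\le CG$, it follows that $a[w_\vp]\le C\rho^2$, that $Q=b_h+O(\rho^2)$, and that $\eta+\beta+|\tau_k|\le C\rho$. By~\eqref{eq:G} and Lemma~\ref{l:reg}, $\rho^2\le Cd(d+L)\|W^*\|_{L^2(\Ga)}^2$ is small. Hence Lemma~\ref{l:abs} yields
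\begin{equation}\label{eq:rho}
|R_{m,k}|\le C\rho^2\le Cd(d+L).
\end{equation}
With $M=1$ this proves the theorem for $L\le1$. For $L>1$ it follows from the bound $|R_{m,k}|\le Cd$, proved for all $h$ in Proposition~\ref{p:rough} below. \qed

\section{Proof of Theorem~\ref{t:2}}\label{s:two}
We keep the notation of Section~\ref{s:one} and consider sequences with $d\to0$ of two kinds:
\begin{enumerate}
\item[(A)] $\Om$ is Lipschitz, $\sigma=(dL)^{1/2}$ and $d/L\to0$;
\item[(B)] $\Om$ is $C^{1,\alpha}$, $\sigma=\|h\|_{1/2}>0$ and $\|h\|_{L^2(\Ga)}=o(\sigma)$.
\end{enumerate}
In both cases $\sigma\to0$ and $\|h\|_{L^2(\Ga)}=o(\sigma)$. In case (A), we call $f\in L^2(\Om)$ \emph{admissible} if $f^*\in L^2(\Ga)$ and $f$ has a boundary limit along almost every flow line, and we put $|f|_\Ga=\|f\|_{L^2(\Ga)}$. In case (B), admissible means $f\in C(\overline\Om)$, and $|f|_\Ga=\max_\Ga|f|$. Eigenfunctions and their gradients are admissible, and smooth functions are dense with respect to $|\cdot|_\Ga$. For admissible $f$,
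\begin{equation}\label{eq:K}
\|\hh f\|=o(\sigma),\qquad\limsup\sigma^{-1}\|Gf\|\le C|f|_\Ga,\qquad\sigma^{-1}G|f|\rightharpoonup0\ \text{ in }L^2(\Om).
\end{equation}
Indeed, the first assertion follows from $|\hh|\le d$ in case (A) and from~\eqref{eq:G} in case (B). On $\Om_{-\eps}$ we have $G\le C_\eps\|h\|_{L^2(\Ga)}=o(\sigma)$. By~\eqref{eq:G}, the norm of $Gf$ on $\Om\setminus\Om_{-\eps}$ is at most $C\sigma\bigl|\sup_{-\eps<t<0}|f\circ\Phi_t|\bigr|_\Ga$. Letting $\eps\to0$ gives the other two assertions. Since $H^1(\Om)$ is compactly embedded in $L^2(\Om)$, we also have, uniformly in $v$,
\begin{equation}\label{eq:K2}
\int_\Om G|f||v|\,dx=o(\sigma)\|v\|_{H^1(\Om)} .
\end{equation}

\subsection{The Second Term of the Asymptotics}
For an admissible field $\xi$, define $Y(\xi)$ and $y_\xi\in H^1(\Om)$ by
\[
Y(\xi)=(e\cdot p)\,\xi-(\xi\cdot p)\,e,\qquad a(y_\xi,v)=\int_\Om Y(\xi)\cdot\nabla v\,dx\quad\text{for all }v\in H^1(\Om).
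\]

\begin{proposition}\label{p:second}
In cases {\rm(A)} and {\rm(B)}, the relations~\eqref{eq:trace} hold with $s=\sigma^2$ and $E[\vp]=a[y_{\nabla\vp}]$.
\end{proposition}

\begin{proof}
By~\eqref{eq:K}, $\rho=O(\sigma)$, so $w_\vp/\sigma$ is bounded in $H^1(\Om)$. By~\eqref{eq:w} and~\eqref{eq:K}, $a(w_\vp/\sigma,v)\to0$ for each fixed $v$. Since $\cA\to I$ and $\cJ\to1$ boundedly a.e., $w_\vp/\sigma$ tends weakly to zero in $H^1(\Om)$. Thus $\beta=o(\sigma)$. Also $\eta=O(\sigma)$, and $\tau_k=\kappa_{m,k}+O(\sigma^2)=o(\sigma)$ by~\eqref{eq:b}. So the right-hand side of~\eqref{eq:abs} is $o(\sigma^2)$.

It remains to compute $Q[\vp]$, and by polarization we may fix $\vp$. A direct calculation shows that
\[
(\cA_0-I)\xi=Y(\xi)-(e\cdot\xi)\cA_0p,\qquad\cA_0p\cdot p=\frac{|p|^2}{1+e\cdot p},\qquad Y(\xi)\cdot p=0 .
\]
Put $z=\zeta\hh$, where the smooth functions $\zeta$ tend to $e\cdot\nabla\vp$ with respect to $|\cdot|_\Ga$. If they do so slowly enough along the sequence, then~\eqref{eq:K} gives
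\[
\|z\|+\|\nabla z-(e\cdot\nabla\vp)p\|=o(\sigma).
\]
Recall that $\cA-\cA_0=O(|\hh|)$. The first identity, together with~\eqref{eq:w}, \eqref{eq:K} and~\eqref{eq:K2}, shows that $w_\vp=y_{\nabla\vp}-z+o(\sigma)$ in $H^1(\Om)$. The third identity gives $a(y_{\nabla\vp},z)=o(\sigma^2)$. Using the second to evaluate $a[z]$, we find
\[
a[w_\vp]=a[y_{\nabla\vp}]+\int_\Om\frac{|p|^2(e\cdot\nabla\vp)^2}{1+e\cdot p}\,dx+o(\sigma^2).
\]
The integral cancels the one in~\eqref{eq:q}. Hence $Q[\vp]=b_h[\vp]-a[y_{\nabla\vp}]+o(\sigma^2)$.
\end{proof}

\subsection{Comparison with the $H^{1/2}$ Norm}
The number $a[y_\xi]^{1/2}$ is comparable to the norm of the functional $v\mapsto\int_\Om Y(\xi)\cdot\nabla v$ on $H^1(\Om)$. By~\eqref{eq:K}, the seminorm
\[
\cN(\xi)=\limsup\sigma^{-1}a[y_\xi]^{1/2}
\]
satisfies $\cN(\xi)\le C|\xi|_\Ga$. It thus depends only on boundary values, and is a continuous seminorm on $L^2(\Ga;\R^n)$ in case (A) and on $C(\Ga;\R^n)$ in case (B). Its null space $Z$ is closed, and contains $e$ because $Y(e)=0$. Moreover, $Z$ is invariant under multiplication by smooth functions $\zeta$. This follows from~\eqref{eq:K2} and the identity
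\[
Y(\zeta\xi)\cdot\nabla v=Y(\xi)\cdot\nabla(\zeta v)-v\,Y(\xi)\cdot\nabla\zeta .
\]

\begin{lemma}\label{l:half}
The seminorm $\cN$ vanishes identically if and only if $\|h\|_{1/2}=o(\sigma)$.
\end{lemma}

\begin{proof}
For smooth $\xi$ we have $\|Y(\xi)\|\le C_\xi\|h\|_{1/2}$ by~\eqref{eq:G}. By density, this proves sufficiency.

For the converse, let $\xi$ and $v$ be smooth. Then $Y(\xi)\cdot\nabla v=\nabla\hh\cdot B$, where $B=(\xi\cdot\nabla v)e-(e\cdot\nabla v)\xi$. The second derivatives of $v$ cancel in $\dv B$, so $|\dv B|\le C_\xi|\nabla v|$. With the tangential field $\xi^\sharp=\theta\xi-(\xi\cdot\nu)e$, the divergence theorem gives
\begin{equation}\label{eq:ibp}
\Bigl|\int_\Om Y(\xi)\cdot\nabla v\,dx-\int_\Ga h\,\xi^\sharp\cdot\nG v\,dS\Bigr|\le C_\xi\|\hh\|\,\|\nabla v\|=o(\sigma)\|\nabla v\| .
\end{equation}
By mollification, this holds for all Lipschitz $v$.

Near a point of $\Ga$, choose smooth coordinates $(y',y_n)$ in which $e=\partial_n$. Then $\Ga$ is a Lipschitz graph $y_n=f(y')$. If $dx=\varrho\,dy$, then $\theta\,dS=\varrho\,dy'$ by~\eqref{eq:vol}. Let $\xi=\zeta\varrho^{-1}\partial_i$, where $i<n$ and $\zeta$ is a smooth cutoff function. Since $\xi^\sharp/\theta$ is the projection of $\xi$ onto the tangent plane along $e$,
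\[
\int_\Ga h\,\xi^\sharp\cdot\nG v\,dS=\int_{\R^{n-1}}\zeta h\;\partial_i\bigl(v(y',f(y'))\bigr)\,dy' .
\]
Every $g\in C_c^\infty(\R^{n-1})$ agrees near the support of $\zeta$ with the trace of a Lipschitz function $v$ such that $\|v\|_{H^1(\Om)}\le C\|g\|_{H^{1/2}}$. So $\cN(\xi)=0$ implies $\|\partial_i(\zeta h)\|_{H^{-1/2}(\R^{n-1})}=o(\sigma)$. As this holds for all $i<n$ and $\|h\|_{L^2(\Ga)}=o(\sigma)$, we get $\|\zeta h\|_{H^{1/2}}=o(\sigma)$. A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
(i) By Proposition~\ref{p:second}, all $R_{m,k}$ are $o(\sigma^2)$ if and only if the module $Z$ contains the gradients of all eigenfunctions. Since $e\in Z$ is transversal, Lemma~\ref{l:span}(i) shows that this is equivalent to $Z=L^2(\Ga;\R^n)$. Now apply Lemma~\ref{l:half}.

(ii) Here $W$ is bounded, so the upper bound follows from~\eqref{eq:rho} and~\eqref{eq:G}. Take $m_0$ from Lemma~\ref{l:span}(ii). If the lower bound fails, then for each $j$ there is $h\ne0$ with $d\le1/j$ and
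\[
-\sum R_{m,k}<j^{-1}\|h\|_{1/2}^2-j\|h\|_{L^2(\Ga)}^2 .
\]
By the upper bound, this sequence is of kind (B). Proposition~\ref{p:second} then shows that $\nabla\vp\in Z$ for all $\vp\in X_m$, $m\le m_1$. By Lemma~\ref{l:span}(ii), every continuous field on $\Ga$ is a combination of these gradients and $e$ with continuous coefficients. Hence $\cN\equiv0$, and Lemma~\ref{l:half} gives the contradiction $\sigma=o(\sigma)$.
\end{proof}

\section{Proof of Theorem~\ref{t:3}}
Now $h$ is only lower semicontinuous, and we use the notation of Section~\ref{s:conv}. For $\xi\in\Lt$, define a functional on $H^1(\Om_h)$ by
\[
F_\xi(v)=\int_{-d}^d\int_{U_s}\xi\cdot\nG v_s\,dS\,ds .
\]
Its norm satisfies $\|F_\xi\|\le Cd^{1/2}\|\xi\|_{L^2(\Ga)}$.

\subsection{The Corrected Hadamard Formula}

\begin{proposition}\label{p:rough}
We have $|R_{m,k}|\le Cd$ whenever $|h|\le d\le d_0$. As $d\to0$, the relations~\eqref{eq:trace} hold with $s=d$ and $E[\vp]=\|F_{\theta\nabla\vp}\|^2$.
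\end{proposition}

\begin{proof}
Extend $\vp\in X_m$ across $\Ga$ by $\vp(\Phi_t(x))=2\vp(x)-\vp(\Phi_{-t}(x))$ for $0<t<t_0$. By Lemma~\ref{l:reg}, this is an $H^1$ extension. The function $\vp\circ\Phi_t$, its tangential gradient and its $t$-derivative have the same $L^2(\Ga)$ limits from both sides of $t=0$. Hence
\begin{equation}\label{eq:lim}
\vp\circ\Phi_t\to\vp\quad\text{and}\quad(\nabla\vp)\circ\Phi_t\to\nabla\vp\qquad\text{in }L^2(\Ga)\text{ as }t\to0 .
\end{equation}
Put $u_\vp=\vp\circ\Phi_d$ on $\Om_h$, and split $\Om_h$ into $\Om_{-d}$ and the layer $\Om_h\setminus\Om_{-d}$.

On $\Om_{-d}$ we use the calculations~\eqref{eq:q} and~\eqref{eq:w} with $\hh\equiv-d$ and $T=\Phi_{-d}$. This part contributes $b_{-d}[\vp]+O(d^2)$ to $q[u_\vp]$, and $O(d)\|v\|_{H^1(\Om_h)}$ to $q(u_\vp,v)$.

By~\eqref{eq:vol} and~\eqref{eq:lim}, the layer contributes
\[
\int_{-d}^d\int_{U_s}\theta\,(|\nabla\vp|^2-\Lambda_m\vp^2)\,dS\,ds+o(d)=b_{h+d}[\vp]+o(d)
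\]
to $q[u_\vp]$. In the same way, since $\nabla\vp$ is tangential on $\Ga$, the integral of $\nabla u_\vp\cdot\nabla v$ over the layer is $F_{\theta\nabla\vp}(v)+o(d^{1/2})\|v\|_{H^1(\Om_h)}$. The integral of $u_\vp v$ is $O(d)\|v\|_{H^1(\Om_h)}$ by~\eqref{eq:layer}. Altogether, uniformly in $h$,
\[
q[u_\vp]=b_h[\vp]+o(d),\qquad a(w_\vp,v)=F_{\theta\nabla\vp}(v)+o(d^{1/2})\|v\|_{H^1(\Om_h)} .
\]
Thus $Q=b_h-E+o(d)$, $\tau_k=O(d)$ and $a[w_\vp]=O(d)$. The same splitting gives $\eta=O(d)$, so Lemma~\ref{l:abs} proves the first assertion.

For fixed $f\in C_c^\infty(\R^n)$ we have $F_{\theta\nabla\vp}(f)=O(d)$, so $a(d^{-1/2}w_\vp,f)\to0$. Every limit of $d^{-1/2}w_\vp$ in the sense of Section~\ref{s:conv} is therefore zero. Hence $\beta^2=o(d)$, and the right-hand side of~\eqref{eq:abs} is $o(d)$.
\end{proof}

\subsection{Reduction to Level Sets}
For $\xi\in\Lt$, put
\[
P_d(U;\xi)=\sup_{\|w\|_{d,U}\le1}\Bigl(\int_U\xi\cdot\nG w\,dS\Bigr)^2,\qquad
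\Pi(\xi)^2=\frac1d\int_{-d}^dP_d(U_s;\xi)\,ds .
\]
The integrand is measurable, because
\[
P_d(U;\xi)=\int_U|\xi|^2\,dS-\inf_w\int_U\bigl(|\xi-\nG w|^2+d^{-2}w^2\bigr)dS
\]
is a difference of two monotone functions of $U$. The seminorm $\Pi$ is bounded by $\sqrt2\,\|\xi\|_{L^2}$. For smooth $\zeta$, testing with $\zeta w$ gives $\Pi(\zeta\xi)\le C_\zeta(\Pi(\xi)+d\|\xi\|_{L^2})$. Thus, for a given sequence, $Z'=\{\xi\in\Lt:\Pi(\xi)\to0\}$ is a module.

\begin{lemma}\label{l:level}
For $\xi\in\Lt$, we have $\|F_\xi\|^2=o(d)$ if and only if $\xi\in Z'$.
\end{lemma}

\begin{proof}
Let $\|v\|_{H^1(\Om_h)}=1$, fix $K\ge1$, and put $g=A_{Kd}v_{-d}$. By~\eqref{eq:av2} and~\eqref{eq:layer},
\[
\|\nG g\|_{L^2(\Ga)}^2\le\frac C{Kd},\qquad\int_{-d}^d\|v_s-g\|_{d,U_s}^2\,ds\le CK .
\]
Writing $v_s=g+(v_s-g)$, we obtain
\[
d^{-1/2}\|F_\xi\|\le CK^{-1/2}\|\xi\|_{L^2}+CK^{1/2}\Pi(\xi).
\]
Since $K$ is arbitrary, $\xi\in Z'$ implies $\|F_\xi\|^2=o(d)$.

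Conversely, fix $0<\eps<1$ and $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Let $|s|<d$ and $\|w\|_{d,U_s}\le1$. Since $U_t\subset U_s$ for $t>s$, the formula
\[
v(\Phi_t(x))=\chi\Bigl(\frac{t-s}{\eps d}\Bigr)w(x),\qquad s<t<h(x),
\]
with $v=0$ elsewhere, defines $v\in H^1(\Om_h)$ with $\|v\|_{H^1(\Om_h)}^2\le Cd/\eps$. Moreover,
\[
\Bigl|F_\xi(v)-\eps d\int_{U_s}\xi\cdot\nG w\,dS\Bigr|\le\eps d\,\|\xi\|_{L^2(U_s\setminus U_{s+\eps d})} .
\]
Consequently,
\[
P_d(U_s;\xi)\le C\eps^{-3}d^{-1}\|F_\xi\|^2+2\int_{\{s<h\le s+\eps d\}}|\xi|^2\,dS .
\]
Integration in $s$ gives $\Pi(\xi)^2\le C\eps^{-3}d^{-1}\|F_\xi\|^2+2\eps\|\xi\|_{L^2}^2$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
The inequalities are contained in Proposition~\ref{p:rough}. By that proposition and Lemma~\ref{l:level}, all $R_{m,k}$ are $o(d)$ if and only if $\theta\nabla\vp\in Z'$ for every eigenfunction. Since $\theta^{-1}\in L^\infty(\Ga)$, Lemma~\ref{l:span}(i) shows that this means $Z'=\Lt$, or equivalently $\nG x_i\in Z'$ for all $i$. Finally, $P_d(U)$ is the supremum of $P_d(U;\nG(c\cdot x))$ over a countable dense set of unit vectors $c$, and
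\[
P_d(U)\le\sum_iP_d(U;\nG x_i)\le nP_d(U).
\]
So the last condition is~\eqref{eq:crit}.
\end{proof}

\subsection{Proof of Corollary~\ref{c:4}}
Assume~\eqref{eq:suff}. Consider the bounded fields $\xi$ given in a graph chart by $\xi\cdot\nG f\,dS=\chi(y')\,\partial_if\,dy'$, with $\chi\in C_c^\infty$. They span a dense subspace of $\Lt$, so it suffices to show that they belong to $Z'$. They satisfy $|\int_\Ga\xi\cdot\nG f\,dS|\le C\|f\|_{L^1}$ for $f\in W^{1,1}(\Ga)$.

Let $\|w\|_{d,U}\le1$, let $\bar w$ be the truncation of $w$ at $\pm Kd$, and let $\zeta\in W^{1,1}(\Ga)$ have compact support in $U$, with $0\le\zeta\le1$. The set $\{|w|>Kd\}$ has measure at most $K^{-2}$, and
\[
\nG w=\mathbf 1_{\{|w|>Kd\}}\nG w+(1-\zeta)\nG\bar w-\bar w\nG\zeta+\nG(\zeta\bar w).
\]
Hence
\[
\Bigl|\int_U\xi\cdot\nG w\,dS\Bigr|\le C\bigl(K^{-1}+\|1-\zeta\|_{L^1(U)}^{1/2}+Kd\,(\|\nG\zeta\|_{L^1}+1)\bigr).
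\]
Optimizing in $K>0$, we get $P_d(U;\xi)\le C(\|1-\zeta\|_{L^1(U)}+d\|\nG\zeta\|_{L^1}+d)$. Take $U=U_s$ and $\zeta=\min\{1,((g-s)/\eps-1)_+\}$, integrate in $s$, and let $\eps\to0$. This yields
\[
\Pi(\xi)^2\le C\bigl(d^{-1}\|h-g\|_{L^1}+\|\nG g\|_{L^1}+d\bigr)\to0 .
\]

Conversely, suppose that $n=2$ and that all $R_{m,k}$ are $o(d)$. Then the unit tangent field $\tau$ belongs to $Z'$. The quantity $P_d(U;\tau)$ is additive over the components of $U$. For an open arc $I$ it equals $2d\tanh(|I|/2d)$, the extremal function being a multiple of $\sinh(l/d)$, where $l$ is arc length from the midpoint. Therefore, for small $d$,
\[
|\{x\in U:\dist(x,\Ga\setminus U)\le d\}|\le C\sum_I\min\{|I|,d\}\le CP_d(U;\tau),
\]
where $I$ runs over the components that are not closed curves. Put $h_r(x)=\min_{\Ga(x,r)}h$. For $U=U_s$, the set on the left is $\{h_d\le s<h\}$. Integration in $s$ gives $\|h-h_d\|_{L^1}=o(d)$. On $\Ga(x,d/2)$ we have $h_d(x)\le h_{d/2}\le h(x)$. So $g=A_{d/2}h_{d/2}$ satisfies $h_d\le g\le h$ and, by~\eqref{eq:av}, $|\nG g|\le C(h-h_d)/d$. This proves~\eqref{eq:suff}. \qed

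\section{Sharpness of the Remainder in Theorem~\ref{t:1}}\label{s:sharp}
We finish by identifying the eigenvalues for which the order $d^{1+\alpha}$ is attained.

\begin{proposition}
Suppose that $\Om$ is a bounded Lipschitz domain, that $0\le\alpha<1$, and that $m$ is fixed. If $\nabla\vp\not\equiv0$ on $\Ga$ for some $\vp\in X_m$, then there are $c>0$ and a sequence of Lipschitz functions with $|h|\le d\to0$ and $|\nG h|\le d^\alpha$ such that
\[
\sum_kR_{m,k}\le-c\,d^{1+\alpha}.
\]
Otherwise, $R_{m,k}=o(d^{1+\alpha})$ along every such sequence. For $m=2$, the first alternative always holds.
\end{proposition}

\begin{proof}
These sequences are of kind (A), with $L=d^\alpha$. The second assertion follows from Proposition~\ref{p:second}, since $\cN$ depends only on boundary values.

For the first, choose $i$ and a smooth $\zeta$ with $\int_\Ga\zeta\theta\,\partial_i\vp\,dS\ne0$. Put $\ell=d^{1-\alpha}$ and, for $j=0,1$,
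\[
h^j=d\cos\Bigl(\frac{x_i}{\ell}+\frac{j\pi}2\Bigr),\qquad
v^j=\zeta\sin\Bigl(\frac{x_i}{\ell}+\frac{j\pi}2\Bigr)\Bigl(1-\frac{\dist(x,\Ga)}\ell\Bigr)_+ .
\]
Then $\sigma\|v^j\|_{H^1(\Om)}\le Cd/\ell$, and for every smooth field $\xi$,
\[
\sum_{j=0,1}\int_\Ga h^j\,\xi^\sharp\cdot\nG v^j\,dS=\frac d\ell\int_\Ga\zeta\,\xi_i^\sharp\,dS .
\]
Let $\cN^j$ be the seminorm associated with $h^j$ along a sequence $d\to0$. By~\eqref{eq:ibp},
\[
\Bigl|\int_\Ga\zeta\,\xi_i^\sharp\,dS\Bigr|\le C\bigl(\cN^0(\xi)+\cN^1(\xi)\bigr),
\]
with $C$ independent of $\xi$. By continuity, this holds for $\xi=\nabla\vp$, for which $\xi^\sharp=\theta\nabla\vp$. So $\cN^j(\nabla\vp)>0$ for some $j$, and Proposition~\ref{p:second} gives the claim along a subsequence.

Finally, suppose that $0\ne\vp\in X_2$ and $\nabla\vp=0$ on $\Ga$. Then $\vp$ is locally constant on $\Ga$. Its extension across $\Ga$ by these constants has Laplacian in $L^2$, and so belongs to $H^2_{\mathrm{loc}}$. Hence $\partial_i\vp\in H_0^1(\Om)$ for all $i$, and $\Lambda_2$ is a Dirichlet eigenvalue. This is impossible, because $\Lambda_2$ is strictly smaller than the first Dirichlet eigenvalue when $n\ge2$; see Filonov~\cite{Fi}.
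\end{proof}

\begin{thebibliography}{99}
\bibitem{BORS} A.~Bisterzo, R.~Ognibene, P.~Roychowdhury and G.~Siclari, On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications, arXiv:2608.16788.
\bibitem{BD} V.~I.~Burenkov and E.~B.~Davies, Spectral stability of the Neumann Laplacian, \emph{J. Differential Equations} 186 (2002), 485--508.
\bibitem{BL} V.~I.~Burenkov and P.~D.~Lamberti, Spectral stability of higher order uniformly elliptic operators, in \emph{Sobolev Spaces in Mathematics II}, Springer, 2009, 69--102.
\bibitem{Da} B.~E.~J.~Dahlberg, Poisson semigroups and singular integrals, \emph{Proc. Amer. Math. Soc.} 97 (1986), 41--48.
\bibitem{DL} M.~Dambrine and J.~Lamboley, Stability in shape optimization with second variation, \emph{J. Differential Equations} 267 (2019), 3009--3045.
\bibitem{Dav} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
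\bibitem{FLO} V.~Felli, L.~Liverani and R.~Ognibene, Quantitative spectral stability for the Neumann Laplacian in domains with small holes, arXiv:2311.05999.
\bibitem{Fi} N.~Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, \emph{St. Petersburg Math. J.} 16 (2005), 413--416.
\bibitem{He} A.~Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.
\bibitem{HMT} S.~Hofmann, M.~Mitrea and M.~Taylor, Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains, \emph{J. Geom. Anal.} 17 (2007), 593--647.
\bibitem{JK} D.~Jerison and C.~Kenig, The Neumann problem on Lipschitz domains, \emph{Bull. Amer. Math. Soc.} 4 (1981), 203--207.
\bibitem{KT} V.~Kozlov and J.~Thim, Hadamard type asymptotics for eigenvalues of the Neumann problem for elliptic operators, \emph{J. Spectr. Theory} 6 (2016), 99--135; arXiv:1310.7967.
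\bibitem{KT2} V.~Kozlov and J.~Thim, Hadamard asymptotics for eigenvalues of the Dirichlet Laplacian, \emph{J. Math. Pures Appl.} 140 (2020), 67--88.
\bibitem{LL} P.~D.~Lamberti and M.~Lanza de Cristoforis, A real analyticity result for symmetric functions of the eigenvalues of a domain-dependent Neumann problem for the Laplace operator, \emph{Mediterr. J. Math.} 4 (2007), 435--449.
\bibitem{LNP} J.~Lamboley, A.~Novruzi and M.~Pierre, Estimates of first and second order shape derivatives in nonsmooth multidimensional domains and applications, \emph{J. Funct. Anal.} 270 (2016), 2616--2652.
\bibitem{Li} G.~M.~Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.
\bibitem{MT} M.~Mitrea and M.~Taylor, Boundary layer methods for Lipschitz domains in Riemannian manifolds, \emph{J. Funct. Anal.} 163 (1999), 181--251.
\bibitem{Th} J.~Thim, Asymptotics of Hadamard type for eigenvalues of the Neumann problem on $C^1$-domains for elliptic operators, \emph{Anal. PDE} 8 (2015), 1695--1706; arXiv:1412.5964.
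\bibitem{Ve} G.~Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984), 572--611.
\end{thebibliography}

\end{document}
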